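# A short proof of Neretin's formulas for the action of $\mathfrak{gl}(n+1)$ in the restriction to $\mathrm{GL}(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** An irreducible holomorphic representation of $\mathrm{GL}(n+1,\mathbb C)$ splits under $\mathrm{GL}(n,\mathbb C)$ without multiplicities. Neretin showed that in this decomposition the generators $E_{1,n+1}$ and $E_{n+1,n}$ act by explicit differential-difference operators of order $n-1$. We give a short proof of both formulas. Cramer's rule produces two triangular systems of first-order identities, and Neretin's operators, with all their coefficients, come from diagonalizing a triangular matrix.

## 1. Introduction

**Previous work.** The theorem stated in §2 is the main result of Neretin [N, Theorem 1.5]. I know of no proof other than the original one, [N, §4], which takes eleven lemmas. It applies the higher-order operators to a product of determinants and expands the result by the Leibniz rule. It then simplifies the expansion using Plücker relations, a recurrence with nested inductions, and a summation by residues. This is carried out for the first formula; for the second, the details are omitted [N, §4.8].

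Ditlevsen and Frahm [DF] obtained related Bernstein–Sato identities for the real analogue of the same product of determinants, using Knapp–Stein operators.

**What is new.** The theorem is Neretin's; the new contribution is the proof. We prove both formulas in full, for all $n$ and all signatures.

* Only first derivatives of determinants are computed. No Plücker relations or residue sums are needed.
* The formulas are derived rather than verified, and both come from one lemma of linear algebra.
* The same computation gives all the generators $E_{j,n+1}$ and $E_{n+1,j}$, which are not written out in [N].

The only substantial result we need from the literature is the Borel–Weil theorem, which provides the model in which the theorem is stated.

**Sources of ideas.** Splitting a vector operator into shift components by Lagrange projectors is the method of characteristic identities of Bracken, Green and Gould; see [G] and [M, §2.4]. We use a triangular version of it. Sums over chains like those below are familiar from the lowering operators of Nagel and Moshinsky; see [NM] and [M, §2.1]. No result of either theory is used.

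## 2. The theorem

All groups are complex.

### The model

For a signature $p=(p_1\ge\dots\ge p_N)\in\mathbb Z^N$, let $V_p$ be the space of regular functions $\varphi$ on $\mathrm{GL}(N)$ such that
$$\varphi(\beta h)=\beta_{11}^{p_1}\cdots\beta_{NN}^{p_N}\,\varphi(h)\qquad\text{for all lower triangular }\beta .$$
The group acts by right translations. The Borel–Weil theorem (see [Z]) says that $V_p$ is irreducible with highest weight $p$. A function in $V_p$ is determined by its restriction to the upper unitriangular matrices. These restrictions form the polynomial model used in [N].

Fix a signature $r=(r_1,\dots,r_{n+1})$ and put $p=(-r_{n+1},\dots,-r_1)$, so that $V_p^*\cong V_r$. For $q\in\mathbb Z^n$ put
$$a_m=q_m-r_{m+1},\qquad b_m=r_m-q_m,\qquad x_m=q_m-m .$$
We will use the telescoping sum
$$r_{n+1}+\sum_{k\ge m}(a_k+b_k)=r_m\qquad(1\le m\le n+1).\tag{1}$$
We say that $q$ *interlaces* $r$ if all $a_m,b_m\ge0$. Let $\mathfrak V_r=\bigoplus_q V_q$, the sum being over the interlacing $q$. Its elements are functions of $U\in\mathrm{GL}(n)$ and $q$.

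### The kernel

Let $z_1,\dots,z_{n+1}$ be the rows of $Z\in\mathrm{GL}(n+1)$. Let $u_1,\dots,u_n$ be the rows of $U\in \mathrm{GL}(n)$, each with a zero appended, and let $e=(0,\dots,0,1)$. For $1\le m\le n$ put
$$\begin{aligned}
\Phi_m&=\det(z_1,\dots,z_{n+1-m},\,u_1,\dots,u_{m-1},\,u_m),\\
\Psi_{m-1}&=\det(z_1,\dots,z_{n+1-m},\,u_1,\dots,u_{m-1},\,e).
\end{aligned}$$
For each $U$, these determinants are nonzero for generic $Z$. Define
$$L=L_q(Z,U)=(\det Z)^{-r_1}(\det U)^{r_{n+1}}\prod_{m=1}^n\Phi_m^{a_m}\Psi_{m-1}^{b_m}.$$
For unitriangular $Z$ and $U$ we have $\det Z=\det U=\Psi_0=1$, and $L$ is the kernel of [N, §1.8].

Each factor of $L$ is unchanged when a multiple of a row of $Z$ or $U$ is added to a later row of the same matrix. By (1), $L$ has degree $q_m$ in $u_m$ and degree $p_j$ in $z_j$. Also by (1), $L$ is unchanged when $Z$ and $U$ are multiplied on the right by the same element of $\mathrm{GL}(n)$. So for interlacing $q$, the function $L_q$ is a nonzero $\mathrm{GL}(n)$-invariant element of $V_p\otimes V_q$.

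We therefore have a $\mathrm{GL}(n)$-equivariant map
$$\iota:V_p^*\to\mathfrak V_r,\qquad (\iota\xi)(U,q)=\xi\bigl(L_q(\,\cdot\,,U)\bigr).$$
It is onto, because its components are nonzero and the $V_q$ are irreducible and pairwise inequivalent. It is bijective by the classical branching rule $V_r|_{\mathrm{GL}(n)}\cong\mathfrak V_r$ (Remark 2 gives an independent argument). Let
$$F_{kl}=\iota\, E_{kl}\,\iota^{-1}$$
be the resulting action of the matrix units of $\mathfrak{gl}(n+1)$ on $\mathfrak V_r$.

### The operators

Let $T_m^\pm$ replace the argument $q_m$ by $q_m\pm1$. For $1\le i,j\le n$ let
$$R_{ij}=\sum_k u_{jk}\frac{\partial}{\partial u_{ik}}$$
be the derivative along the row operation $u_i\mapsto u_i+tu_j$. For $i<j$ this operation preserves the unitriangular matrices, and on them $R_{ij}$ is the Zhelobenko operator $\partial_{ij}+\sum_{k>j}u_{jk}\partial_{ik}$.

Write $[k,l]=\{k,\dots,l\}$. Write $I\triangleleft J$ if $I\subset J$ and the two sets have the same minimum and the same maximum. For $I=\{i_1<\dots<i_s\}$ put
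$$R_I=R_{i_1i_2}R_{i_2i_3}\cdots R_{i_{s-1}i_s},$$
with $R_I=1$ if $s=1$. Finally, put
$$A_m=\frac{\prod_{j=m+1}^{n+1}(q_m-r_j+j-m-1)}{\prod_{k\ne m}(q_m-q_k+k-m)}=\frac{\prod_{k\ge m}(x_m-x_k+a_k)}{\prod_{k\ne m}(x_m-x_k)},$$
$$B_m=\frac{\prod_{j=1}^{m}(q_m-r_j+j-m)}{\prod_{k\ne m}(q_m-q_k+k-m)}=\frac{\prod_{k\le m}(x_m-x_k-b_k)}{\prod_{k\ne m}(x_m-x_k)}.$$

**Theorem** (Neretin). *Regard the elements of $\mathfrak V_r$ as functions of $q$ and of a unitriangular matrix $U$. Then*
$$F_{1,n+1}=\sum_{m=1}^nA_m\Bigl(\sum_{I\triangleleft[1,m]}\ \prod_{l\in[1,m]\setminus I}(x_m-x_l)\cdot R_I\Bigr)T_m^-,\tag{a}$$
$$F_{n+1,n}=-\sum_{m=1}^nB_m\Bigl(\sum_{I\triangleleft[m,n]}\ \prod_{l\in[m,n]\setminus I}(x_m-x_l+1)\cdot R_I\Bigr)T_m^+.\tag{b}$$

The denominators are nonzero because $x_1>\dots>x_n$. The shift $T_m^-$ leaves the interlacing range only when $a_m=0$, and then $A_m=0$. Likewise $T_m^+$ leaves it only when $b_m=0$, and then $B_m=0$. So the formulas involve only interlacing signatures.

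Let $E_{kl}$ act on $L$ through the variable $Z$. Then $F_{kl}(\iota\xi)=-\xi(E_{kl}L)$, and $\xi$ commutes with operators in $(U,q)$. Hence the theorem is equivalent to the following statement.

> $(*)$ For unitriangular $U$, the right sides of (a) and (b), applied to $L$, give $-E_{1,n+1}L$ and $-E_{n+1,n}L$ respectively.

An identification of $V_p^*$ with $\mathfrak V_r$ can be rescaled on each summand, and the coefficients depend on this choice. Our normalization and sign are those in which [N] proves the theorem, namely through the kernel equations $(*)$; see [N, §§1.10, 4.6, 4.7].

## 3. A lemma on triangular matrices

**Lemma.** *Let $R_{ij}$ $(1\le i<j\le n)$ be any linear operators on a complex vector space $\mathcal F$. Let $x_1,\dots,x_n$ be distinct numbers and let $a_1,\dots,a_n$ be any numbers. Suppose that the elements $f^m_i\in\mathcal F$ $(1\le i,m\le n)$ vanish for $i>m$ and satisfy*
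$$x_if_i^m+\sum_{j>i}R_{ij}f_j^m=x_mf_i^m+\sum_{k<m}a_kf_i^k.\tag{2}$$
*Then*
$$\sum_{m}a_mf_i^m=\sum_{m\ge i}\frac{\prod_{k\ge m}(x_m-x_k+a_k)}{\prod_{k\ne m}(x_m-x_k)}\sum_{I\triangleleft[i,m]}\ \prod_{l\in[1,m]\setminus I}(x_m-x_l)\cdot R_If_m^m.\tag{3}$$

*Proof.* Let $M$ be the upper triangular matrix with diagonal entries $x_i$ and with entries $R_{ij}$ above the diagonal. It acts on $\mathcal F^n$. Let $f^m$ be the column $(f^m_i)_i$, and put $s^k=a_1f^1+\dots+a_kf^k$, with $s^0=0$. Then (2) says
$$(M-x_k)f^k=s^{k-1}.$$

Since $M$ is triangular with scalar diagonal entries, $\prod_k(M-x_k)=0$. So the Lagrange projectors
$$\pi_m=\prod_{k\ne m}\frac{M-x_k}{x_m-x_k}$$
satisfy $\sum_m\pi_m=1$ and $M\pi_m=\pi_mM=x_m\pi_m$. Applying $\pi_m$ gives
$$(x_m-x_k)\,\pi_mf^k=\pi_ms^{k-1}.$$
For $k=m$ this says $\pi_ms^{m-1}=0$, so $\pi_ms^m=a_m\pi_mf^m$. For $k>m$ it gives $\pi_ms^k=\bigl(1+\frac{a_k}{x_m-x_k}\bigr)\pi_ms^{k-1}$. Hence
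$$s^n=\sum_m\pi_ms^n=\sum_m a_m\prod_{k>m}\frac{x_m-x_k+a_k}{x_m-x_k}\cdot\pi_mf^m.\tag{4}$$

It remains to find $y=\pi_mf^m$. The matrix $\pi_m$ is upper triangular and its $m$-th diagonal entry is $1$. So $y_i=0$ for $i>m$, and $y_m=f_m^m$. The equation $My=x_my$ reads $(x_m-x_i)y_i=\sum_{j>i}R_{ij}y_j$, and back substitution gives
$$y_i=\sum_{I\triangleleft[i,m]}\frac{R_If_m^m}{\prod_{l\in I\setminus\{m\}}(x_m-x_l)}\qquad(i\le m).$$
Substituting this in (4) gives (3). $\square$

## 4. Proof of the theorem

Fix an interlacing $q$. We work with rational functions on $\mathrm{GL}(n+1)\times\mathrm{GL}(n)$, at points where all $\Phi_m$ and $\Psi_{m-1}$ are nonzero. Put
$$K_m=\langle z_1,\dots,z_{n+1-m}\rangle,\qquad H_m=\langle u_1,\dots,u_m\rangle .$$
The spaces $K_m$ decrease with $m$, and the spaces $H_m$ increase. The rows of $\Phi_m$ form a basis of $\mathbb C^{n+1}$, and so do the rows of $\Psi_{m-1}$. So there are unique projections $P_m$ onto $H_m$ and $Q_m$ onto $H_{m-1}$, and a unique linear form $\eta_m$, such that
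$$w\equiv P_mw\equiv Q_mw+\eta_m(w)\,e\pmod{K_m}\qquad\text{for all }w\in\mathbb C^{n+1}.\tag{5}$$
For $w\in H_n$, let $[w]_i$ be its $i$-th coordinate in the basis $u_1,\dots,u_n$. Define
$$v_m=P_me,\qquad f_i^m=L\cdot[v_m]_i,\qquad g_i^m=L\cdot\eta_m(u_i).$$
Then $f_i^m=0$ for $i>m$, and $g_i^m=0$ for $i<m$. We will apply the Lemma to $f$ and to $g$.

### Step 1. Cramer's rule

Suppose a row $y$ of a nonzero determinant is replaced by a vector $w$. Then the determinant is multiplied by the coefficient of $y$ in the expansion of $w$ in the rows. The same coefficient is the logarithmic derivative of the determinant along $y\mapsto y+tw$. We use this three times.

First, $[v_m]_m=\Psi_{m-1}/\Phi_m$ and $\eta_m(u_m)=\Phi_m/\Psi_{m-1}$. Therefore
$$f_m^m=T_m^-L,\qquad g_m^m=T_m^+L.\tag{6}$$

Second, let $h=1+tE_{kl}$ with $k\ne l$. Since $\det h=1$, multiplying the $z$-rows of $\Phi_m$ or $\Psi_{m-1}$ by $h$ has the same effect as multiplying the other rows by $h^{-1}$. Suppose $U$ is unitriangular. For $E_{1,n+1}$, the only change in the other rows is $u_1\mapsto u_1-te$, which does not affect the $\Psi$'s. For $E_{n+1,n}$, the only change is $e\mapsto e-tu_n$, which does not affect the $\Phi$'s. So for unitriangular $U$,
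$$-E_{1,n+1}L=\sum_ma_mf_1^m,\qquad -E_{n+1,n}L=\sum_mb_mg_n^m.\tag{7}$$

Third, for arbitrary $U$ and all $i,j$, the logarithmic derivatives of $\det U$, $\Phi_k$ and $\Psi_{k-1}$ along $R_{ij}$ are $[u_j]_i$, $[P_ku_j]_i$ and $[Q_ku_j]_i$. Hence
$$R_{ij}L=L\cdot[\Lambda u_j]_i,\qquad\text{where}\quad \Lambda=r_{n+1}\,\mathrm{id}+\sum_k(a_kP_k+b_kQ_k).\tag{8}$$
Since $L(Z,\cdot)\in V_q$, we have $R_{ij}L=0$ for $i>j$ and $R_{ii}L=q_iL$. So the matrix $([\Lambda u_j]_i)$ is upper triangular with diagonal $q_1,\dots,q_n$.

### Step 2. The action of $\Lambda$ on $v_m$ and $\eta_m$

If $k>m$, then $v_m\in H_{k-1}$, so $P_k$ and $Q_k$ both fix $v_m$. If $k\le m$, then $v_m-e\in K_m\subset K_k$, so $P_kv_m=P_ke=v_k$ and $Q_kv_m=Q_ke=0$. By (1),
$$\Lambda v_m=r_{m+1}v_m+\sum_{k\le m}a_kv_k=q_mv_m+\sum_{k<m}a_kv_k.\tag{9}$$

The form $\eta_m$ vanishes on $K_m+H_{m-1}$, and $\eta_m(e)=1$. If $k<m$, it follows that $\eta_mP_k=\eta_mQ_k=0$. If $k\ge m$, then $\eta_m$ vanishes on $K_k$. Applying it to (5) with index $k$ gives $\eta_mP_k=\eta_m$ and $\eta_mQ_k=\eta_m-\eta_k$. By (1),
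$$\eta_m\Lambda=r_m\eta_m-\sum_{k\ge m}b_k\eta_k=q_m\eta_m-\sum_{k>m}b_k\eta_k.\tag{10}$$

### Step 3. Formula (a)

For $i<j\le m$, the operation $u_i\mapsto u_i+tu_j$ preserves $H_m$ and hence $v_m$. It changes only the basis in which the coordinates are taken, so $R_{ij}[v_m]_j=-[v_m]_i$. For $j>m$, the coordinate $[v_m]_j$ is identically zero. Thus
$$\sum_{j>i}R_{ij}[v_m]_j=(i-m)[v_m]_i,$$
both sides being zero if $i>m$. The product rule and (8) now give
$$q_if_i^m+\sum_{j>i}R_{ij}f_j^m=L\cdot[\Lambda v_m]_i+(i-m)f_i^m .$$
By (9), this is exactly the hypothesis (2) of the Lemma. By (6) and (7), the conclusion (3) for $i=1$ is the first identity in $(*)$. This proves (a).

### Step 4. Formula (b)

For $m\le i<j$, the form $\eta_m$ does not depend on $u_i$, so $R_{ij}\bigl(\eta_m(u_i)\bigr)=\eta_m(u_j)$. For $i<m$, the function $\eta_m(u_i)$ is identically zero. The product rule and (8) give
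$$q_jg_j^m+\sum_{i<j}R_{ij}g_i^m=L\cdot\eta_m(\Lambda u_j)+(j-m)g_j^m .$$
By (10), this says
$$x_jg_j^m+\sum_{i<j}R_{ij}g_i^m=x_mg_j^m-\sum_{k>m}b_kg_j^k .$$
This is (2) with the order of the indices $1,\dots,n$ reversed and with $-b_k$ in place of $a_k$. The Lemma and (6) yield
$$\sum_mb_mg_j^m=-\sum_{m\le j}B_m\sum_{I\triangleleft[m,j]}\ \prod_{l\in[m,n]\setminus I}(x_m-x_l)\cdot R_I^{\mathrm{op}}\,T_m^+L,\tag{11}$$
where $R_I^{\mathrm{op}}=R_{i_{s-1}i_s}\cdots R_{i_1i_2}$ is the product in the opposite order. For $j=n$ and unitriangular $U$, the left side is $-E_{n+1,n}L$ by (7).

It remains to put the factors in the order used in (b). We claim that
$$R_I^{\mathrm{op}}=\sum_{J\triangleleft I}R_J.$$
This is trivial for $|I|\le2$. Operators $R$ with disjoint pairs of indices commute, and $R_{jk}R_{ij}=R_{ij}R_{jk}+R_{ik}$ for $i<j<k$. So if $|J|\ge2$ and $\max J=j<k$, then
$$R_{jk}R_J=R_{J\cup\{k\}}+R_{(J\setminus\{j\})\cup\{k\}},$$
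and the claim follows by induction on $|I|$.

Consequently, for $j=n$, the coefficient of $R_J$ in the inner sum of (11) is
$$\sum_{I:\ J\subset I\subset[m,n]}\ \prod_{l\in[m,n]\setminus I}(x_m-x_l)=\prod_{l\in[m,n]\setminus J}(x_m-x_l+1).$$
This gives the second identity in $(*)$ and proves (b). $\blacksquare$

## 5. Two by-products

**Remark 1 (the other generators).** Let $j\le n$. In the argument for (7), the generator $E_{j,n+1}$ moves each $u_i$ to $u_i-tu_{ij}e$. The generator $E_{n+1,j}$ moves $e$ to $e-t\sum_i(U^{-1})_{ji}u_i$. So the other components of (3) and (11) give, for unitriangular $U$,
$$F_{j,n+1}=\sum_{i\le j}u_{ij}\sum_{m\ge i}A_m\Bigl(\sum_{I\triangleleft[i,m]}\ \prod_{l\in[1,m]\setminus I}(x_m-x_l)\cdot R_I\Bigr)T_m^-,$$
$$F_{n+1,j}=-\sum_{i\ge j}(U^{-1})_{ji}\sum_{m\le i}B_m\Bigl(\sum_{I\triangleleft[m,i]}\ \prod_{l\in[m,n]\setminus I}(x_m-x_l)\cdot R_I^{\mathrm{op}}\Bigr)T_m^+.$$

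**Remark 2 (the branching rule).** The proof of $(*)$ did not use the injectivity of $\iota$. By $(*)$, the subspace $\ker\iota$ is stable under $E_{1,n+1}$ and $E_{n+1,n}$. It is also stable under $\mathfrak{gl}(n)$, and together these generate $\mathfrak{gl}(n+1)$. Since $V_p^*$ is irreducible and $\iota\ne0$, we get $\ker\iota=0$. So the branching rule follows from the argument and need not be assumed.
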